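\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\sg}{{\uparrow}}
\newcommand{\dsg}{{\uparrow}{\uparrow}}
\newcommand{\pos}{a{\uparrow}a{\uparrow}}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\qqed}{\qed\medskip}

\begin{document}
\title[On the classification of easy quantum groups by rewriting]{On the classification of easy quantum groups by rewriting words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building on work of Banica, Curran and Speicher, Weber showed that there are exactly seven free easy quantum groups, and he determined all half-liberated and all nonhyperoctahedral ones. We give a short, self-contained proof of these results. We write partitions as words and check that a shortest counterexample can be shortened by a reversible move. The explicit descriptions of the categories then follow from the classification, instead of being needed for it.
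\end{abstract}

\section*{Introduction}

Easy quantum groups were introduced by Banica and Speicher (\cite{BS09}). They lie between the symmetric group $S_n$ and the free orthogonal quantum group $O_n^+$, and they are governed by categories of partitions. Banica and Speicher found the six easy groups and six free easy quantum groups. The half-liberated case was studied further in \cite{BV10} and \cite{BCS10}. Weber (\cite{We13}) discovered a seventh category of noncrossing partitions and proved that the list is then complete. He also proved that the half-liberated easy quantum groups are $O_n^*$, $B_n^{\#*}$, $H_n^*$ and $H_n^{(s)}$ for $s\geq 3$, and that there are exactly 13 nonhyperoctahedral easy quantum groups. The remaining cases were settled by Raum and Weber (\cite{RW16}). Later accounts are \cite{Fr23} and \cite{Ba23}.

In this article we reprove the three classification theorems of \cite{We13}. The proofs known to us sort the categories according to the sizes of their blocks and treat each case separately. In \cite{We13}, each of the seven noncrossing categories is first built from its generators (prop.~2.7), single blocks are then extracted from an arbitrary partition (lem.~2.8), and seven cases are distinguished (th.~2.9). Categories with crossings require in addition an inspection of partitions on six and eight points (lem.~3.9) and a Euclidean algorithm on partitions (lem.~3.13).

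We need none of these steps. The point is that a piece of a partition which allows us to shorten it also forces the category to contain the small partition which undoes the shortening. In a noncrossing partition, such a piece is found at an innermost block. This treats the seven categories simultaneously, in one paragraph. A second application of the same idea gives the half-liberated case.

Our tools are mostly known, although we prove everything we use about partitions. The word notation is taken from \cite{RW16} and \cite{GW19}. Contraction is the ``capping'' of \cite{BS09}, \cite{BV10} and \cite{BCS10}, and an induction by capping is used for pair partitions in \cite{BV10}. Removing an interval is the usual way to argue by induction on noncrossing partitions (\cite{NS06}). Our mirroring is the composition of a partition with its adjoint, as in \cite{FW16}, and the insertion of squares comes from \cite{RW14}. Versions of Lemmas \ref{LemMoves}, \ref{LemDetect}, \ref{LemPosCross} and \ref{LemHalf} occur in \cite{We13}, see also \cite{TW18}. What we contribute is the reduction in Lemma \ref{LemReducible} and the resulting proofs of Theorems \ref{ThmSeven} and \ref{ThmHalf}, as well as a parity argument replacing the inspection of cases in Lemma \ref{LemHalf}.

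Section \ref{Sect1} sets up the calculus of words. Section \ref{Sect2} contains the free case and, as a consequence, the group case. Section \ref{Sect3} deals with the half-liberated and the nonhyperoctahedral case.

\section{Easy quantum groups and words}\label{Sect1}

Let $P(k,l)$ be the set of partitions of $k$ upper and $l$ lower points into blocks. A \emph{category of partitions} is a set of partitions which contains the identity and the pair partition and is closed under tensor product, composition and involution. It is then also closed under moving points between the two rows by rotation. We write $\langle\ldots\rangle$ for the generated category.

For $p\in P(k,l)$, let $T_p:(\mathbb C^n)^{\otimes k}\to(\mathbb C^n)^{\otimes l}$ be the matrix whose entries are $1$ if the indices are constant on each block of $p$, and $0$ otherwise. We use the following form of Woronowicz's duality (\cite{Wo88}, \cite{BS09}). For each category $\CC$ and each $n$, there is a quantum group $S_n\subset G_n\subset O_n^+$, with fundamental matrix $u=(u_{ij})$, whose intertwiner spaces are spanned by the $T_p$ with $p\in\CC$. Its $C^*$-algebra is the universal one generated by the self-adjoint entries of an orthogonal matrix $u$, subject to $T_pu^{\otimes k}=u^{\otimes l}T_p$ for the generators $p$ of $\CC$. These quantum groups are called \emph{easy}, and \emph{free easy} if all partitions in $\CC$ are noncrossing. The maps $T_p$, $p\in P(k,l)$, are linearly independent for $n\geq k+l$. Hence the series $(G_n)$ determines $\CC$. As usual, counting easy quantum groups means counting these series.

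By rotation, we only need to consider partitions on one row. We write them as \emph{words}, up to renaming of letters, with one letter for each block. Each symbol $\sg$ stands for a \emph{singleton}, i.e.\ for a letter occurring nowhere else. A \emph{factor} is a string of consecutive letters, $|W|$ is the length of $W$, and $\overline W$ is $W$ read backwards. A word has a \emph{crossing} if it has a subsequence $abab$ with $a\neq b$. In this language, a category is a set of words which contains $aa$ and is closed under the following operations.
\begin{itemize}
\item \emph{Product:} concatenate two words written in disjoint sets of letters.
\item \emph{Rotation and reflection:} pass from $XY$ to $YX$, or from $W$ to $\overline W$.
\item \emph{Contraction:} delete two neighbouring points $xy$, and identify the letters $x$ and $y$ in the rest of the word.
\end{itemize}
Indeed, a contraction is a composition with a cap. Conversely, after rotation to one row, the involution becomes the reflection, and a composition becomes a product followed by nested contractions (cf.\ \cite[sect.~1]{GW19}).

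By contractions within a factor, we can \emph{shrink} it to length zero or one, according to its parity. This only identifies letters which occur in that factor. Note also that if a word of a category has odd length, then its product with itself has even length.

From now on, $\CC$ is a category. All our moves come from one lemma.

\begin{lem}\label{LemSubst}
Let $\overline WV\in\CC$. Let $\phi$ assign a letter to each letter of $W$, not necessarily injectively, and suppose $X\phi(W)Y\in\CC$. Then $X\phi(V)Y\in\CC$, where $\phi$ sends the letters of $V$ not occurring in $W$ to distinct new letters.
\end{lem}
\Proof Write $\overline WV$ in new letters. Rotations and a product yield $X\phi(W)\overline WVY\in\CC$. Contract $|W|$ times in the middle of $\phi(W)\overline W$. This identifies each letter $a$ of $W$ with $\phi(a)$, and nothing else.\qqed

We record three special cases, given by $W$ empty, by $V$ empty, and by $V=\overline U$.
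\begin{itemize}
\item \emph{Insertion:} a word of $\CC$, written in new letters, may be inserted anywhere into a word of $\CC$.
\item \emph{Deletion:} a factor which is itself a word of $\CC$ may be deleted from a word of $\CC$, even if its letters occur elsewhere.
\item \emph{Mirroring:} if $UW\in\CC$, then $UU'\in\CC$, where $U'$ is $\overline U$ with the letters not occurring in $W$ replaced by new ones.
\end{itemize}

\begin{lem}\label{LemMoves}
The following moves preserve $\CC$, for arbitrary letters $x,y,z$.
\begin{itemize}
\item[(a)] $x\to\sg$ (``detaching'' one point), if the double singleton $\dsg$ is in $\CC$.
\item[(b)] $x\leftrightarrow xxx$, if the four block $aaaa$ is in $\CC$.
\item[(c)] $\sg x\leftrightarrow x\sg$, if the positioner $\pos$ is in $\CC$.
\item[(d)] $xy\leftrightarrow yx$, if the crossing partition $abab$ is in $\CC$.
\item[(e)] $xyz\leftrightarrow zyx$, if the half-liberating partition $abcabc$ is in $\CC$.
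\end{itemize}
\end{lem}
\Proof Apply Lemma \ref{LemSubst} to the following decompositions $\overline W|V$: (a)~$\sg|\sg$; (b)~$a|aaa$ and $aaa|a$; (c)~$a\sg|a\sg$ and $\sg a|\sg a$; (d)~$ab|ab$; (e)~$abc|abc$.\qqed

The next lemma detects small partitions inside large ones.

\begin{lem}\label{LemDetect}
Let $p\in\CC$.
\begin{itemize}
\item[(a)] If $p$ has a singleton, then $\dsg\in\CC$.
\item[(b)] If $p$ has a block with at least three points, then $aaaa\in\CC$.
\item[(c)] If $p$ has a factor $aXa$ with $|X|$ odd, and if $\dsg\in\CC$, then $\pos\in\CC$.
\end{itemize}
\end{lem}
\Proof (a) Rotate $p$ to $\sg W$ and mirror $U=\sg$.

(b) Rotate $p$ to $aXaW$, with $a$ occurring in $W$. Mirroring $U=aXa$ gives $aXaaX'a$. Rotate this to $aaX'aaX$ and mirror $U=aa$.

(c) We may assume that $p=aXaY$ has even length. Shrink $X$ and $Y$ to one point each, and detach these two points.\qqed

Inserting $\sg$ twice into $aa$ yields the positioner. Together with (a) and (c), this gives the following implications for membership in $\CC$:
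\begin{equation}\label{EqImpl}
\sg\;\Longrightarrow\;\pos\;\Longrightarrow\;\dsg,
\qquad\quad
\dsg\text{ and }(aaaa\text{ or }abab)\;\Longrightarrow\;\pos.
\end{equation}

Finally, we need a supply of categories. The \emph{charge} of a block is the number of its points in odd positions minus the number of its points in even positions (cf.\ the balanced partitions of \cite{BCS10}).

\begin{lem}\label{LemExamples}
The following sets of words, and hence their intersections, are categories.
\begin{itemize}
\item $NC$: the words without crossings.
\item $P_{\leq2}$: the words whose blocks have at most two points.
\item $E_s$, for $s\geq0$: the words of even length with all charges in $s\mathbb Z$.
\item $P^\#$: the words of even length in $P_{\leq2}$ whose pairs have charge zero.
\end{itemize}
\end{lem}
\Proof All sets contain $aa$. Products, rotations and reflections preserve block sizes and the absence of crossings. On words of even length, they preserve charges up to sign. Now contract $xy$. This creates no crossing, since the two points are neighbours. If $x=y$, this block loses two points and keeps its charge. If $x\neq y$, two blocks of sizes $k$ and $l$ are replaced by one of size $k+l-2$ (or by none), and their charges add up. Other blocks keep their size and charge. All four conditions are therefore preserved.\qqed

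Note that $E_1$ consists of all words of even length, and $E_2$ of those whose blocks all have even size.

\section{The free easy quantum groups}\label{Sect2}

We first recall the quantum groups in question, with the names used in \cite{We13}.

\begin{defn}\label{DefSeven}
The following quantum subgroups of $O_n^+$ are defined by additional relations on $u$.
\begin{itemize}
\item $B_n^{\#+}$: all row sums and column sums are equal to one element $r$.
\item $B_n'^+$: moreover, $r$ commutes with all $u_{ij}$.
\item $B_n^+$: moreover, $r=1$.
\item $H_n^+$: $u_{ik}u_{jk}=u_{ki}u_{kj}=0$ for $i\neq j$.
\end{itemize}
Imposing the relations of $H_n^+$ on $B_n^{\#+}$ and on $B_n^+$ defines $S_n'^+$ and $S_n^+$, respectively.
\end{defn}

These four sets of relations belong to $\langle\dsg\rangle$, $\langle\pos\rangle$, $\langle\sg\rangle$ and $\langle aaaa\rangle$. Indeed, put $\xi=\sum_ie_i$. After rotation, the four generators give the maps
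\[e_i\mapsto\xi,\qquad e_i\otimes e_j\mapsto\xi\otimes e_i,\qquad 1\mapsto\xi,\qquad e_i\otimes e_j\mapsto\delta_{ij}\,e_i\otimes e_i.\]
Let $r_i$ and $c_j$ be the row and column sums of $u$. Comparing coefficients, these maps are intertwiners if and only if $r_i=c_j$, resp.\ $r_mu_{ij}=u_{ij}c_l$, resp.\ $r_i=1$, resp.\ the relations of $H_n^+$ hold. By \eqref{EqImpl}, each of the first three conditions implies the preceding ones.

\begin{prop}\label{PropSeven}
The seven categories in the left column below are distinct. They contain exactly those of $\dsg$, $\pos$, $\sg$, $aaaa$ which are marked.
\[\begin{array}{l|cccc|l|l}
 &\dsg&\pos&\sg&aaaa&\textnormal{generators}& \\ \hline
NC\cap P_{\leq2}\cap E_2& & & & &\textnormal{none}&O_n^+\\
NC\cap P^\#&\bullet& & & &\dsg&B_n^{\#+}\\
NC\cap P_{\leq2}\cap E_1&\bullet&\bullet& & &\pos&B_n'^+\\
NC\cap P_{\leq2}&\bullet&\bullet&\bullet& &\sg&B_n^+\\
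NC\cap E_2& & & &\bullet&aaaa&H_n^+\\
NC\cap E_1&\bullet&\bullet& &\bullet&\dsg,\ aaaa&S_n'^+\\
NC&\bullet&\bullet&\bullet&\bullet&\sg,\ aaaa&S_n^+
\end{array}\]
\end{prop}
\Proof The marks are read off from the definitions in Lemma \ref{LemExamples}.\qqed

The last two columns will be justified by the classification. Call a word \emph{reducible} if it has a factor $aaa$, a factor $\dsg$, or a factor $aa$ which is a whole block.

\begin{lem}\label{LemReducible}
Let $\DD\subset\CC$ be categories, and suppose that $\DD$ contains each of $\dsg$ and $aaaa$ which lies in $\CC$. Then a shortest word in $\CC\setminus\DD$ is not reducible.
\end{lem}
\Proof Otherwise, replace $aaa$ by $a$, or delete $\dsg$ or $aa$. By Lemma \ref{LemDetect}, the partition needed for this move ($aaaa$, $\dsg$ or $aa$) lies in $\CC$, and hence in $\DD$. The shorter word is in $\CC$, so it is in $\DD$ by minimality. Undoing the move in $\DD$, we find that the original word is in $\DD$.\qqed

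\begin{thm}\label{ThmSeven}
A category $\CC\subset NC$ is generated by those of $\dsg$, $\pos$, $\sg$, $aaaa$ which it contains. The categories of noncrossing partitions are exactly the seven of Proposition \ref{PropSeven}, with the generators listed there.
\end{thm}
\Proof Let $\DD$ be generated by those of the four partitions which lie in $\CC$, and assume that $p$ is a shortest word in $\CC\setminus\DD$. It is not reducible, and it is neither empty nor $\sg$. So it has a block with at least two points. Among these blocks, let $a$ be one whose first and last point are closest. As $p$ is noncrossing, all other points between these two are singletons. If there are any, then $a\sg a$ is a factor of $p$, because $\dsg$ is not. In this case the positioner lies in $\CC$ by Lemma \ref{LemDetect}(a) and (c), hence in $\DD$, and we move these singletons to the left of the first $a$. This is reversible in both categories, so the result is still a shortest word in $\CC\setminus\DD$. Now the points of $a$ are consecutive. Thus the word is reducible, contradicting Lemma \ref{LemReducible}. Hence $\CC=\DD$.

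By \eqref{EqImpl}, the only possible subsets of the four partitions are the seven marked in the table. Also by \eqref{EqImpl}, the listed generators produce all marked partitions.\qqed

\begin{cor}
The free easy quantum groups are exactly the seven quantum groups $O_n^+$, $B_n^{\#+}$, $B_n'^+$, $B_n^+$, $H_n^+$, $S_n'^+$ and $S_n^+$.
\end{cor}

They are distinct for each fixed $n\geq4$, since their categories already differ on at most four points.

The crossing partition $abab$ makes the $u_{ij}$ commute. So the classification of the easy groups in \cite{BS09} follows as well.

\begin{cor}\label{CorSix}
Exactly six categories contain $abab$. They correspond to the commutative versions $O_n$, $B_n'$, $B_n$, $H_n$, $S_n'$, $S_n$ of the above quantum groups other than $B_n^{\#+}$.
\end{cor}
\Proof By Lemma \ref{LemMoves}(d), every word of such a category $\CC$ can be reversibly sorted into a noncrossing one. So $\CC$ is generated by $abab$ and $\CC\cap NC$. The latter is one of the seven categories, and it is not $\langle\dsg\rangle$ by \eqref{EqImpl}. The other six occur, as we see by dropping the condition $NC$ in the corresponding rows of the table.\qqed

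\section{The half-liberated and the nonhyperoctahedral easy quantum groups}\label{Sect3}

A category, or its quantum group, is \emph{half-liberated} if it contains $abcabc$ but not $abab$. It is \emph{hyperoctahedral} if it contains $aaaa$ but not $\dsg$. We put $h_s=(ab)^s$ for $s\geq1$, so that $h_1=\dsg$ and $h_2=abab$.

The partition $abcabc$ corresponds to the relations $xyz=zyx$ on the entries of $u$. Imposing them on $O_n^+$, $B_n^{\#+}$ and $H_n^+$ defines $O_n^*$, $B_n^{\#*}$ and $H_n^*$. Adding the relations given by $h_s$ to $H_n^*$ defines the series $H_n^{(s)}$ of \cite{BCS10}.

\begin{prop}\label{PropHalf}
The categories in the left column below are half-liberated and pairwise distinct.
\[\begin{array}{l|cc|l|l}
 &\textnormal{least $k$ with $h_k\in\CC$}&aaaa&\textnormal{generators}& \\ \hline
P_{\leq2}\cap E_0&\textnormal{none}& &abcabc&O_n^*\\
P^\#&1& &abcabc,\ \dsg&B_n^{\#*}\\
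E_0&\textnormal{none}&\bullet&abcabc,\ aaaa&H_n^*\\
E_s,\ s\geq3&s&\bullet&abcabc,\ aaaa,\ h_s&H_n^{(s)}
\end{array}\]
\end{prop}
\Proof The blocks of $abcabc$ and $aaaa$ have charge zero, and those of $h_k$ have charges $\pm k$. This gives the first assertion and the two middle columns, which distinguish the categories.\qqed

Again, the last two columns will follow from the classification.

\begin{lem}\label{LemPosCross}
If $\CC\not\subset NC$ and $\pos\in\CC$, then $abab\in\CC$.
\end{lem}
\Proof We have $\dsg\in\CC$. Take a word of even length in $\CC$ with a crossing, and detach all points except four which form a crossing. Move the singletons to the end and delete them two at a time.\qqed

\begin{thm}\label{ThmHalf}
The half-liberated categories are exactly those of Proposition \ref{PropHalf}, with the generators listed there. Thus, the half-liberated easy quantum groups are $O_n^*$, $B_n^{\#*}$, $H_n^*$ and $H_n^{(s)}$ for $s\geq3$.
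\end{thm}
\Proof Let $\CC$ be half-liberated. By Lemma \ref{LemPosCross}, we have $\pos\notin\CC$, and so $\sg\notin\CC$. Hence all words in $\CC$ have even length, since a word of odd length shrinks to $\sg$. Let $s$ be the least number with $h_s\in\CC$, if there is one; note that $s\neq2$. Let $\DD$ be generated by $abcabc$, by $h_s$ if $s$ exists, and by $aaaa$ if it lies in $\CC$. Assume that $p$ is a shortest word in $\CC\setminus\DD$.

By Lemma \ref{LemMoves}(e), we may permute the odd positions of $p$ at will, and likewise the even ones, without leaving $\CC\setminus\DD$. A block with points of both parities could be rearranged to produce a factor $aaa$, or a factor $aa$ which is a whole block. So by Lemma \ref{LemReducible}, each block occupies positions of one parity only.

Let $a$ be a smallest block, of size $k$, and let $b$ be a block of the other parity. After rotating and rearranging, $p=(ab)^kW$, where $a$ does not occur in $W$. Shrinking $W$ to the empty word gives $h_k\in\CC$. So $s$ exists and $s\leq k$. If $s=1$, then all blocks of $p$ are singletons by Lemma \ref{LemDetect}(c), and $p$ is reducible. Hence $s\geq3$, and $aaaa\in\DD$ by Lemma \ref{LemDetect}(b).

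Write $p=(ab)^sV$. Deleting the factor $(ab)^s$ gives $V\in\CC$, so $V\in\DD$ by minimality. In a word of $\DD$, we may insert a square $xx$ of any letter at any place. This is clear if $x$ is new; otherwise we use $x\to xxx$ and then $xxy\leftrightarrow yxx$. Inserting $2s$ nested squares into $V$ gives $(ab)^s(ba)^sV\in\DD$. Deleting $(ba)^s$, we obtain $p\in\DD$, a contradiction.

Thus $\CC=\DD$, so $\CC$ is determined by $s$ and by whether it contains $aaaa$. For $s=1$ it does not, by \eqref{EqImpl}. For $s\geq3$ it does, by Lemma \ref{LemDetect}(b). This leaves the rows of the table.\qqed

One more lemma is needed for the nonhyperoctahedral case.

\begin{lem}\label{LemHalf}
If $\CC\not\subset NC$ is nonhyperoctahedral and $abab\notin\CC$, then $abcabc\in\CC$.
\end{lem}
\Proof By Lemma \ref{LemPosCross}, we have $\pos\notin\CC$. If $aaaa$ were in $\CC$, then so would be $\dsg$, contradicting \eqref{EqImpl}. Hence all blocks have at most two points, by Lemma \ref{LemDetect}(b).

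Take a word $aXbYaZbW\in\CC$ of even length with two crossing pairs. Each pair encloses an even number of points, since otherwise shrinking its inside and its outside would give $abab$ or $\pos$. Therefore the lengths of $X,Y,Z,W$ alternate in parity. Shrinking these four factors, we get $abcabc$ or $ab\sg ab\sg$, up to rotation.

In the second case $\dsg\in\CC$, and Lemma \ref{LemSubst}, applied to $ab\sg|ab\sg$, $b\sg a|b\sg a$ and $\sg ab|\sg ab$, allows us to reverse any factor of length three which contains a singleton. Using this three times, we obtain the move
\[xyz\;\to\;x\sg\underline{\sg yz}\;\to\;\underline{x\sg z}y\sg\;\to\;z\sg\underline{xy\sg}\;\to\;z\dsg yx\;\to\;zyx.\]
It turns the nested pairs $cbaabc\in\CC$ into $abcabc$.\qqed

\begin{thm}
The nonhyperoctahedral easy quantum groups are exactly the following 13:
\begin{itemize}
\item the free ones $O_n^+$, $B_n^{\#+}$, $B_n'^+$, $B_n^+$, $S_n'^+$, $S_n^+$,
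\item the groups $O_n$, $B_n'$, $B_n$, $S_n'$, $S_n$,
\item the half-liberated ones $O_n^*$, $B_n^{\#*}$.
\end{itemize}
\end{thm}
\Proof By Lemma \ref{LemHalf}, a nonhyperoctahedral category is noncrossing, contains $abab$, or is half-liberated. These cases exclude each other, and they are listed in Theorem \ref{ThmSeven}, Corollary \ref{CorSix} and Theorem \ref{ThmHalf}. It remains to discard the hyperoctahedral entries, which are $H_n^+$, $H_n$, $H_n^*$ and the $H_n^{(s)}$.\qqed

\end{document}
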